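# Multiple tilings, vertex cones, and toric arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subseteq\mathbb R^d$ be a polytope and let $\Lambda$ be a multiset such that the translates $P+\lambda$, $\lambda\in\Lambda$, cover almost every point equally often. For convex $P$ and $d\le 3$, it is known that $\Lambda$ is a finite union of translated lattices unless $P$ is *two-flat*, i.e. each edge is parallel to one of two fixed hyperplanes. We identify the exceptional class in every dimension. It consists of the *layered* polytopes, whose vertex cones cancel, with roots of unity as weights, on each hyperplane of a parallel family. Every multiple tiling by a polytope that is not layered, convex or not, is a finite union of translated lattices. For rational convex tiles this criterion is sharp. A zonotope is layered if and only if it is two-flat, but in every dimension $d\ge4$ there are layered convex tiles that are not two-flat. For $d\ge4$, the Voronoi cell of the lattice $D_d$ has only periodic multiple tilings if and only if $d$ is even.

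## 1. Introduction

Tilings by translates of a single shape are studied in convex geometry, harmonic analysis, number theory, and symbolic dynamics. A basic question is whether the shape forces the translations to be periodic. We study this question for tilings with multiplicity.

Let $P\subseteq\mathbb R^d$ be a polytope. A multiset $\Lambda$ is a *multiple tiling* by $P$ if almost every point lies in exactly $k$ of the translates $P+\lambda$, for some $k\ge1$. It is *quasi-periodic* if it is a finite union of translated lattices. The columns of a tiling by squares can be shifted independently, so quasi-periodicity can fail. The problem is to decide for which polytopes this happens.

It never happens on the line [LM, KL]. Kolountzakis [K] proved that parallelograms are the only convex exceptions in the plane, and asked what happens beyond it. Gravin, Kolountzakis, Robins, and Shiryaev [GKRS] gave the answer for $d=3$, where the exceptions are two-flat zonotopes. To our knowledge, the problem was open for every $d\ge4$. Liu [Li, §1.3.2] points out one difficulty: convex tiles that are not zonotopes, such as the 24-cell, first appear in dimension four.

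Our method has parallels in Lenz's work on splines and arithmetic matroids [Le, §§7–8], on which Proposition 7.3 is modelled. He tests continuity by taking residues across walls. Building on [DM, DP], he also splits the solutions of a system of difference equations along the finitely many vertices of a toric arrangement. A multiple tiling is a sum of piecewise constant functions without jumps, so it too satisfies a system of difference equations. The tiling is quasi-periodic when only vertices of the associated arrangement contribute. Strata of positive dimension produce the exceptions.

We have two aims. The first is a criterion for quasi-periodicity that holds in all dimensions and is exact for rational convex tiles. The second is to evaluate it for zonotopes and for the first non-zonotopal tiles, where new exceptions appear.

### Organisation of the article

We mark known results by r1–r3 and their extensions by R1–R3.

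- Section 2 fixes notation and recalls the rational functions attached to vertex cones.
- Section 3 reviews dimensions two and three: quasi-periodicity (r1), its converse (r2), and the two-flat description of the exceptions (r3).
- Section 4 defines layered polytopes and states our results.
- Section 5 proves quasi-periodicity for polytopes that are not layered (R1).
- Section 6 proves the converse for rational tiles (R2).
- Section 7 uses wall crossing to settle the case of zonotopes (R3).
- Section 8 contains examples, including those which show that r3 fails for convex polytopes in every dimension $d\ge4$.

## 2. Preliminaries

Let $V=\mathbb R^d$, with standard basis $e_1,\dots,e_d$. We identify vectors and linear forms by the standard inner product. A *lattice* is a discrete subgroup of rank $d$.

### 2.1. Multiple tilings

A *polytope* is a finite union of $d$-dimensional convex polytopes with disjoint interiors, called its *pieces*. It is *rational* if the pieces can be chosen with rational vertices. A *convex polytope* $K$ may have any dimension.

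We identify a locally finite multiset with its multiplicity function $\nu:V\to\mathbb Z_{\ge0}$. It is a multiple tiling by $P$ if
$$\sum_\lambda \nu(\lambda)\,1_P(x-\lambda)=k\qquad\text{for almost all }x.$$
Since $P$ contains a ball, a multiple tiling satisfies
$$\sup_{y\in V}\ \sum_{|x-y|\le\rho}\nu(x)<\infty\qquad\text{for every }\rho>0.\tag{1}$$
We call $\nu$ *periodic* if it is invariant under a lattice. It is *quasi-periodic* if it is a finite sum of indicator functions of cosets of lattices. A polytope that admits a multiple tiling is a *multiple tile*.

For a finite list of vectors $X$, the *zonotope* $Z(X)$ is the sum of the segments $[0,x]$, $x\in X$. A convex polytope is *two-flat* if there are two hyperplanes such that each edge is parallel to one of them. For $Z(X)$ with $X$ spanning $V$, this says that $X$ is covered by two linear hyperplanes. Equivalently, the matroid of $X$ has two disjoint cocircuits.

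### 2.2. Vertex cones

**Theorem 2.1** (Lawrence, Khovanskii–Pukhlikov, Brion; see [B, Chapter 8]). *Let $W$ be a Euclidean space. There is a linear map $\omega$ from the span of the indicator functions of convex polyhedral cones in $W$ to the rational functions on $W$ with the following properties.*

1. *If $C$ is pointed, then $\omega(1_C)(\xi)=\int_C\exp(-\langle\xi,x\rangle)\,dx$ wherever the integral converges. If $C$ contains a line, then $\omega(1_C)=0$.*
2. *Let $K$ be a convex polytope with direction space $W$, and let $\omega^K_v$ be the value of $\omega$ on the cone of feasible directions at the vertex $v$. Then*
$$\int_K\exp(-\langle\xi,x\rangle)\,dx=\sum_v\omega^K_v(\xi)\exp(-\langle\xi,v\rangle).\tag{2}$$

The map $\omega$ vanishes on functions that are zero almost everywhere. By triangulating, $\omega_v^K$ is a sum of terms
$$\frac{|\det(b_1,\dots,b_m)|}{\langle\xi,b_1\rangle\cdots\langle\xi,b_m\rangle},\tag{3}$$
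where $b_1,\dots,b_m$ is a basis of $W$ consisting of edge directions. If $K$ is a point, then $\omega^K_v=1$.

For a polytope $P$ and $v\in V$, let $\omega_v=\omega^P_v$ be the sum of the contributions of the pieces that have $v$ as a vertex. This is the value of $\omega$ on the local cone of $P$ at $v$. We call $v$ a *vertex* of $P$ if $\omega_v\ne0$. Formula (2) holds for $P$ by additivity.

Distinct exponentials are linearly independent over the rational functions. We will use this without further comment.

**Lemma 2.2.** *Let $K=K_1+K_2$ be a sum of convex polytopes with $\dim K_2<\dim K$. Write each vertex of $K$ as $v=v_1+v_2$, where $v_i$ is a vertex of $K_i$. Then $\sum_{v:\,v_2=w}\omega^K_v=0$ for every vertex $w$ of $K_2$.*

*Proof.* For $\varepsilon>0$, the polytope $\varepsilon K_1+K_2$ has the vertices $\varepsilon v_1+v_2$ and the same vertex cones as $K$. Apply (2) and let $\varepsilon\to0$. The integral tends to zero, so $\sum_v\omega_v^K(\xi)\exp(-\langle\xi,v_2\rangle)=0$. ∎

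### 2.3. Group rings and toric arrangements

We write $[v]$ for the element of the group ring of $V$ that corresponds to $v$. It acts on functions by $([v]\varphi)(x)=\varphi(x-v)$. Put $\nabla_v=1-[v]$. For a subgroup $L$, let $\mathfrak b(L)$ be the ideal generated by the $\nabla_v$ with $v\in L$. A function is annihilated by $\mathfrak b(L)$ if and only if it is $L$-invariant.

If $\Gamma\subseteq V$ is finitely generated, then $\mathbb C[\Gamma]$ is the coordinate ring of the torus $T(\Gamma)=\operatorname{Hom}(\Gamma,\mathbb C^*)$. A list $Y\subseteq\mathbb Z^d$ defines the *toric arrangement* of the hypersurfaces $z(y)=1$, $y\in Y$, in $T(\mathbb Z^d)$. A *vertex* of this arrangement is a point $z$ that equals $1$ on some basis $B\subseteq Y$ of $V$. Its order divides $|\det B|$.

The *vertex operator* of a polytope or convex polytope $K$ is
$$G_K=\sum_v\omega_v^K\,[v].$$

**Example 2.3.** The unit square has $G=\nabla_{e_1}\nabla_{e_2}/(\xi_1\xi_2)$.

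## 3. Results in dimensions two and three

**Theorem 3.1** ([GRS, Theorems 1.1 and 1.2]). *A convex multiple tile is centrally symmetric and has centrally symmetric facets. Conversely, a rational convex polytope with these properties has a multiple tiling by the lattice $\frac1N\mathbb Z^d$ for some $N$.*

In particular, convex multiple tiles of dimension at most three are zonotopes.

**Theorem 3.2** ([K] for $d=2$, [GKRS] for $d=3$). *If a convex polytope in dimension two or three is not a two-flat zonotope, then all its multiple tilings are quasi-periodic.*

**Theorem 3.3** ([GKRS]). *Every rational two-flat zonotope in $\mathbb R^3$ has a multiple tiling that is not quasi-periodic.*

Kolountzakis also treated non-convex polygons in which every edge is parallel to exactly one other edge. For convex polygons, Liu [Li] improved "quasi-periodic" to "periodic".

### How we will generalise these results

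The proof of Theorem 3.2 shows that the Fourier transform of the tiling has discrete support, and then applies a structure theorem of Meyer. We work instead with the difference equations given by $G_P$. These equations lead to a condition on the vertex cones that makes sense for every polytope.

With this condition in place of "two-flat", Theorem 3.2 becomes Theorem 4.2 and Theorem 3.3 becomes Theorem 4.3. The two conditions agree for zonotopes (Theorem 4.5), so the results above are recovered. They differ for general convex tiles (Theorem 4.6).

## 4. Results on layered polytopes

A *twist* is a homomorphism $\chi$ from the additive group $V$ to the group of all roots of unity. The latter group is divisible, so such a homomorphism defined on a subgroup of $V$ always extends to a twist.

**Definition 4.1.** Let $\eta$ be a linear form and let $\chi$ be a twist. A polytope or convex polytope $K$ is *null* for $(\eta,\chi)$ if
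$$\sum_{v:\ \eta(v)=s}\chi(v)\,\omega^K_v=0\qquad\text{for every }s\in\mathbb R.\tag{4}$$
A polytope is *layered* if it is null for some pair with $\eta\ne0$.

We call the sets $\eta(v)=s$ *levels*, and we call vectors in $\ker\eta$ *horizontal*. Put
$$z(v)=\chi(v)\,t^{\eta(v)},\qquad \overline G_K=\sum_v\omega_v^K\,z(v).$$
Then (4) says that $\overline G_K=0$. This expression lies in the group ring of $(\mathbb R,+)$ over the field of rational functions, which is an integral domain.

For example, the unit square is null for $\eta=x_2$ and $\chi=1$.

**Theorem 4.2.** *Let $P\subseteq\mathbb R^d$ be a polytope that is not layered.*

1. *Every multiple tiling by $P$ is quasi-periodic.*
2. *If $P$ is rational, then one lattice leaves all multiple tilings by $P$ invariant, whatever their multiplicity.*

**Theorem 4.3.** *Let $P$ be a rational layered polytope that has a multiple tiling by a rational lattice. Then $P$ has continuum many multiple tilings that are not quasi-periodic, all of the same multiplicity.*

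Together with Theorem 3.1, these results give the following classification.

**Corollary 4.4.** *For a rational convex multiple tile $P$ of any dimension, the following are equivalent:*

1. *every multiple tiling by $P$ is quasi-periodic;*
2. *all multiple tilings by $P$ have a common lattice of periods;*
3. *$P$ is not layered.*

Like Theorem 3.3, our converse assumes rationality. We make no claim about irrational layered polytopes.

**Theorem 4.5.** *A $d$-dimensional zonotope is layered if and only if it is two-flat. In particular, in every dimension, all multiple tilings by a zonotope that is not two-flat are quasi-periodic.*

For $d\ge4$, define
$$C_d=\{x\in\mathbb R^d:\ |x_i|+|x_j|\le4\text{ for all }i\ne j\},\qquad P_d=C_d+Z(e_3,\dots,e_d).$$
The polytope $C_d$ is the Voronoi cell of $4D_d$, and $C_4$ is the 24-cell.

**Theorem 4.6.** *Let $d\ge4$. Then $C_d$ and $P_d$ are convex multiple tiles, and neither is two-flat. Furthermore:*

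1. *$P_d$ has multiple tilings that are not quasi-periodic;*
2. *if $d$ is odd, the same holds for $C_d$;*
3. *if $d$ is even, all multiple tilings by $C_d$ are periodic, with a common lattice of periods.*

## 5. Toric arrangements and the proof of Theorem 4.2

Throughout this section, $\nu$ is a multiple tiling by $P$, and $\Gamma$ is the group generated by the vertices of $P$.

**Lemma 5.1.** *We have $G_P\,\nu=0$. That is, $\sum_v\omega_v\,\nu(x-v)=0$ for all $x\in V$.*

*Proof.* Near $x$, the function $\sum_\lambda\nu(\lambda)1_{P+\lambda}$ is a finite combination of indicator functions of cones with apex $x$. This combination equals $k$ almost everywhere. Apply $\omega$. The constant $k$ is sent to zero, and the term of $\lambda$ is sent to $\nu(\lambda)\omega_{x-\lambda}$. ∎

For $g=\sum_v g(v)[v]$, write $g^{(n)}=\sum_v g(v)[nv]$. The next lemma goes back to Tijdeman [T]. In this form, and as a source of annihilating difference operators, it is due to Kari and Szabados [KS].

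**Lemma 5.2.** *Let $g\in\mathbb Z[\Gamma]$ satisfy $g\nu=0$. Then there is an integer $Q\ge1$ such that $g^{(n)}\nu=0$ for all positive $n\equiv1\pmod Q$.*

*Proof.* By (1), the number $c=\|g\|_1\|\nu\|_\infty$ is finite. Let $p>c$ be a prime. Since $g^{(p)}\equiv g^p\pmod p$, the values of $g^{(p)}\nu$ are divisible by $p$. They are at most $c$ in absolute value, so they vanish. As $\|g^{(p)}\|_1=\|g\|_1$, the argument can be iterated. Take $Q=c!$. ∎

**Lemma 5.3.** *If $P$ is not layered, then there are lattices $L_1,\dots,L_r\subseteq\Gamma$, not necessarily distinct, such that $\mathfrak b(L_1)\cdots\mathfrak b(L_r)$ annihilates $\nu$.*

*Proof.* Write $G_P=\sum_j\beta_jg_j$, where the rational functions $\beta_j$ are linearly independent over $\mathbb Q$ and each $g_j\in\mathbb Z[\Gamma]$ is supported on the vertices. Since $\nu$ takes integer values, Lemma 5.1 gives $g_j\nu=0$ for all $j$.

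Choose $Q$ as in Lemma 5.2, common to all the $g_j$. Let $I\subseteq\mathbb C[\Gamma]$ be the ideal generated by the $g_j^{(n)}$ with $n\equiv1\pmod Q$. Then $I\nu=0$.

Let $z\in T(\Gamma)$ be a common zero of $I$. Then
$$\sum_v g_j(v)\,z(v)\,\bigl(z(v)^Q\bigr)^i=0\qquad\text{for all }i\ge0.$$
Partition the vertices into classes according to the value of $z(v)^Q$. By the Vandermonde determinant, $\sum g_j(v)z(v)=0$ on each class. Hence
$$\sum_{v\in A}z(v)\,\omega_v=0\qquad\text{for each class }A.\tag{5}$$
Let $M$ be the group generated by the differences of vertices that lie in the same class. Then $z^Q=1$ on $M$, so $z|_M$ extends to a twist $\chi$.

We claim that $M$ spans $V$. Otherwise, choose $\eta\ne0$ that vanishes on $M$. The vertices on each level of $\eta$ form a union of classes, and $\chi/z$ is constant on each class. So (5) implies (4), and $P$ is layered. This proves the claim.

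It follows that $QM$ contains a lattice $L_M$, and $z=1$ on $L_M$. The group $M$ depends only on a partition of the vertices, so finitely many groups occur. The ideal $\prod_M\mathfrak b(L_M)$ of $\mathbb C[\Gamma]$ therefore vanishes at every common zero of $I$. By the Nullstellensatz, one of its powers lies in $I$. ∎

The next proof uses averaging operators of the kind that appear in [GT].

**Lemma 5.4.** *Suppose that $\nu:V\to\mathbb Z_{\ge0}$ satisfies (1) and is annihilated by $\mathfrak b(L_1)\cdots\mathfrak b(L_r)$, where the $L_i$ are lattices. Then $\nu$ is a finite sum of indicator functions of cosets of lattices, each commensurable with some $L_i$.*

*Proof.* Replace each $L_i$ by the intersection of all the $L_j$ that are commensurable with it. This shrinks the ideals. Let $K_1,\dots,K_m$ be the distinct lattices that remain. For $i\ne j$, the group $K_i\cap K_j$ has rank less than $d$.

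Fix a free ultrafilter on $\mathbb N$. For a bounded function $\varphi$, let $E_i\varphi(x)$ be the limit along this ultrafilter of the average of $\varphi(x+\lambda)$ over $\lambda\in K_i$ with $|\lambda|\le R$. The operator $E_i$ is linear and positive, and it commutes with translations. It projects onto the $K_i$-invariant functions.

Put $\nu_i=E_i\nu\ge0$. Every coset of $K_i$ meets one fixed ball, so (1) shows that $\nu_i$ is summable on $V/K_i$. Thus $\nu_i$ is a uniform limit of functions supported on finitely many cosets of $K_i$. For $j\ne i$, each of these cosets has density zero in every coset of $K_j$. Hence $E_j\nu_i=0$.

Let $\varphi=\nu-\sum_i\nu_i$. Then $E_i\varphi=0$ for all $i$, and $\mathfrak b(L_1)\cdots\mathfrak b(L_r)$ annihilates $\varphi$. Suppose that $L_1=K_i$, and let $b\in\mathfrak b(L_2)\cdots\mathfrak b(L_r)$. The function $b\varphi$ is $K_i$-invariant, so
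$$b\varphi=E_ib\varphi=bE_i\varphi=0.$$
The first factor can therefore be dropped. Repeating this argument gives $\varphi=0$.

Consequently $0\le\nu_i\le\nu$. The support of $\nu$ is locally finite, so $\nu_i$ is supported on finitely many cosets of $K_i$. Each of these cosets contains a point outside the supports of all the other $\nu_j$. At such a point $\nu_i=\nu$. Hence $\nu_i$ takes values in $\mathbb Z_{\ge0}$. ∎

*Proof of Theorem 4.2.* Part 1 follows from Lemmas 5.3 and 5.4.

For part 2, scale $P$ so that its pieces have integer vertices. The lattices $L_i$ then lie in $\mathbb Z^d$, so $\nu$ is invariant under a sublattice of $\mathbb Z^d$. Define
$$\mathcal V(P)=\Bigl\{z\in T(\mathbb Z^d):\ \sum_v z(v)\,\omega_v=0\Bigr\}.$$
This is an algebraic subset of the torus.

On each coset $x+\mathbb Z^d$, we can expand $\nu(x+m)=\sum_z c_z\,z(m)^{-1}$, where $z$ runs over finitely many characters of finite order. By Lemma 5.1, $c_z\ne0$ implies $z\in\mathcal V(P)$. It therefore suffices to show that $\mathcal V(P)$ has only finitely many torsion points. If their orders all divide $N$, then every multiple tiling is invariant under $N\mathbb Z^d$.

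By Laurent's theorem [La], the torsion points of an algebraic subset of a torus lie in finitely many torsion translates of subtori, each contained in that subset. A translate of positive dimension contains a curve $t\mapsto\chi t^\eta$, with $\chi$ of finite order and $0\ne\eta\in\mathbb Z^d$. If such a curve lay in $\mathcal V(P)$, then $\overline G_P$ would vanish and $P$ would be layered. So all these translates are points. ∎

## 6. Periodic layers and the proof of Theorem 4.3

As in the three-dimensional construction of [GKRS], we modify a lattice tiling by signed measures that are supported on hyperplanes and do not change the covering multiplicity.

*Proof of Theorem 4.3.* After scaling, the pieces of $P$ have integer vertices and the given tiling lattice lies in $\mathbb Z^d$. Then $\mathbb Z^d$ is also a multiple tiling by $P$.

Let $P$ be null for $(\eta,\chi)$ with $\eta\ne0$. The differences of vertices on a common level span a proper rational subspace. Replace $\eta$ by a primitive integer form that vanishes on this subspace. This merges levels, so (4) still holds. After a unimodular change of coordinates, we may assume that $\eta=x_d$.

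Let $M=\mathbb Z^{d-1}\times\{0\}$, and write $v=(v',v_d)$. Let $q$ be the order of $\chi|_M$, and let $M_0$ be its kernel. By (3), the $\omega_v$ have rational coefficients. Applying Galois automorphisms to (4) gives
$$\sum_{v:\ v_d=s}\chi(v')^j\,\omega_v=0\qquad\text{for all }s\text{ and all }j\text{ coprime to }q.\tag{6}$$

Let $B\subseteq M$ contain one primitive vector for each horizontal edge direction of the pieces. Call $\zeta\in\mathbb R^{d-1}$ *good* if both of the following hold:

- $\langle\zeta,b\rangle\ne0$ for all $b\in B$;
- the character $m\mapsto\exp(-2\pi i\langle\zeta,m\rangle)$ of $M$ equals $\chi^j$ for some $j$ coprime to $q$.

Let $\zeta$ be good. For all but finitely many $r$, the vector $(\zeta,r)$ is not orthogonal to any edge of a piece. For these $r$, formulas (2) and (6) show that the Fourier transform of $1_P$ vanishes at $(\zeta,r)$. By uniqueness of the Fourier transform in $r$, the slices $P_s=\{x':(x',s)\in P\}$ satisfy
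$$\widehat{1_{P_s}}(\zeta)=0\qquad\text{for almost all }s.\tag{7}$$
There are only countably many good $\zeta$, so we may take the same exceptional null set for all of them.

For each prime $p\mid q$, choose $m_p\in M$ whose class in the cyclic group $M/M_0$ has order $p$. Choose distinct primes $p_b$ for $b\in B$. Define
$$\mu=\prod_{p\mid q}\nabla_{m_p}\ \prod_{b\in B}\nabla_{b/p_b}\ 1_{M_0}.$$
This is a bounded integer-valued function supported on $\frac1N M$, where $N=\prod_b p_b$.

We have $\mu(0)=1$. Indeed, a subsum of the vectors $m_p$ and $b/p_b$ that involves some $b/p_b$ does not lie in $M$. A non-empty subsum of the $m_p$ alone does not lie in $M_0$.

Regard $\mu$ as an $M_0$-periodic measure on $\mathbb R^{d-1}$. Suppose that its Fourier coefficient at a point $\zeta$ of the dual lattice is non-zero. The factors $\nabla_{b/p_b}$ force $\langle\zeta,b\rangle\ne0$. The factors $\nabla_{m_p}$ force the character of $M/M_0$ defined by $\zeta$ to be faithful. So $\zeta$ is good. By (7), all Fourier coefficients of $1_{P_s}*\mu$ vanish for almost all $s$. Hence
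$$\sum_\lambda\mu(\lambda)\,1_P(x-\lambda)=0\qquad\text{for almost all }x.$$

For $S\subseteq\mathbb Z$, put
$$\nu_S=\|\mu\|_\infty\,1_{\frac1N\mathbb Z^d}+\sum_{s\in S}[se_d]\,\mu.$$
The terms of the sum have disjoint supports, so $\nu_S\ge0$. It is a multiple tiling by $P$, and its multiplicity does not depend on $S$.

If $\nu_S$ is quasi-periodic, then all its lattices lie in $\frac1N\mathbb Z^d$, so $\nu_S$ is invariant under a non-zero integer multiple of $e_d$. Since $\nu_S(se_d)=\|\mu\|_\infty+1_S(s)$ for $s\in\mathbb Z$, the set $S$ is then periodic. There are continuum many sets $S$ that are not periodic. ∎

## 7. Wall crossing and the proof of Theorem 4.5

Let $K$ be a convex polytope of positive dimension with direction space $W$. For $0\ne u\in W$, let $K^u$ be the face on which $u$ is maximal. For a unit vector $u$, define
$$\operatorname{res}_uf(\xi)=\lim_{r\to\infty}r\,f(\xi+ru).$$
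We apply this operator to the coefficients of $G_K$, so it commutes with the substitution $[v]\mapsto z(v)$. The iterated residues of $G_K$ are the signed vertex sums attached to flags of faces in [GRS] and [LL].

**Lemma 7.1** (Wall crossing). *For every unit vector $u\in W$,*
$$\operatorname{res}_uG_K=G_{K^{-u}}-G_{K^u},$$
*where a term is omitted if the corresponding face is not a facet. Moreover, $K$ is null for $(\eta,\chi)$ if and only if $\overline G_{K^{-u}}=\overline G_{K^u}$ for all $u$, with the same convention.*

*Proof.* Let $n_F$ denote the outer unit normal of a facet $F$. The divergence theorem and (2) give
$$\langle\xi,u\rangle\,G_K=-\sum_F\langle n_F,u\rangle\,G_F.\tag{8}$$
Replace $\xi$ by $\xi+ru$. If $n_F=\pm u$, then $G_F$ does not change. Otherwise $u$ is not orthogonal to $F$, so some factor in each denominator in (3) grows linearly in $r$, and $G_F$ tends to zero.

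This proves the formula and the "only if" part. For the "if" part, group the terms of (8) in pairs with opposite normals. ∎

In particular, suppose that $K^u$ and $K^{-u}$ are facets with $K^u=K^{-u}+\tau$. Then
$$\operatorname{res}_uG_K=\nabla_\tau\,G_{K^{-u}}.\tag{9}$$

Now let $X$ be a list that spans $V$. A *flat* is a subspace spanned by a sublist. Let $W'\subset W$ be flats with $\dim W=\dim W'+1$, and choose a unit vector $u\in W$ orthogonal to $W'$. Put
$$\tau(W',W)=\sum_{x\in X\cap W}\operatorname{sign}\langle u,x\rangle\;x.$$
This vector is determined up to sign. The two facets of $Z(X\cap W)$ parallel to $W'$ are translates of $Z(X\cap W')$, and they differ by $\tau(W',W)$.

Consider a complete flag of flats $0=W_0\subset\dots\subset W_d=V$, and put $\tau_j=\tau(W_{j-1},W_j)$. By (9), applying $d$ residues to $G_{Z(X)}$ gives
$$[y]\,\nabla_{\tau_1}\cdots\nabla_{\tau_d},\tag{10}$$
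where $y$ is a vertex of $Z(X)$. These products take over the role that the cocircuit operators play in [Le].

**Lemma 7.2.** *Let $\eta$ be a linear form, and suppose that $X_\eta=(x\in X:\eta(x)\ne0)$ spans $V$. Then there is a complete flag of flats with $\eta(\tau_j)\ne0$ for all $j$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $Z'$ be the translate of $Z(X_\eta)$ that is centred at the origin, and let $c_F$ be the centre of a facet $F$ of $Z'$. The divergence theorem gives
$$\sum_F\operatorname{vol}(F)\,\eta(c_F)\,n_F=\operatorname{vol}(Z')\,\eta\ne0.$$
So some facet has $\eta(c_F)\ne0$.

Its direction space $W$ is spanned by elements of $X_\eta$. The elements of $X\setminus X_\eta$ do not contribute to $\eta(\tau(W,V))$, so this number equals $\pm2\eta(c_F)\neq0$. Put $W_{d-1}=W$ and apply the induction hypothesis to $X\cap W$. ∎

*Proof of Theorem 4.5.* Suppose that $Z(X)$ is not two-flat, and let $\eta\ne0$. Then $X_\eta$ spans $V$, since otherwise $\ker\eta$ and one further hyperplane would cover $X$. Choose a flag as in Lemma 7.2. For every twist $\chi$, the expression (10) becomes
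$$z(y)\prod_j\bigl(1-\chi(\tau_j)\,t^{\eta(\tau_j)}\bigr)\ne0.$$
Hence $\overline G_{Z(X)}\ne0$, and $Z(X)$ is not layered.

Conversely, suppose that $X$ is covered by $\ker\eta$, with $\eta\ne0$, and a second hyperplane. Apply Lemma 2.2 to $K_1=Z(X\cap\ker\eta)$ and $K_2=Z(X_\eta)$. The level of a vertex $v_1+v_2$ depends only on $v_2$. So (4) holds with $\chi=1$.

The last statement follows from Theorem 4.2. ∎

For integer zonotopes, Laurent's theorem can be replaced by an explicit toric arrangement. Let $X^\flat$ be the list of all the vectors $\tau(W',W)$.

**Proposition 7.3.** *Suppose that $X\subseteq\mathbb Z^d$ spans $V$ and that $Z(X)$ is not two-flat. Then every point of $\mathcal V(Z(X))$ is a vertex of the toric arrangement of $X^\flat$. Consequently, every multiple tiling by $Z(X)$ is invariant under $N\mathbb Z^d$, where $N$ is the least common multiple of the determinants of the bases in $X^\flat$.*

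*Proof.* Let $z\in\mathcal V(Z(X))$. By (10), every complete flag has an index $j$ with $z(\tau_j)=1$. If the vectors $\tau\in X^\flat$ with $z(\tau)=1$ all lay in a hyperplane $\ker\eta$, this would contradict Lemma 7.2. So they contain a basis. The statement about periods follows as in the proof of Theorem 4.2. ∎

## 8. Examples

### 8.1. Zonotopes

**Example 8.1** (Zwart–Powell). Let $X=((1,0),(0,1),(1,1),(-1,1))$, so that $Z(X)$ is an octagon. The pairs $(\tau_1,\tau_2)$ of the four flags are
$$((1,0),(0,3)),\quad((0,1),(3,0)),\quad((1,1),(2,-2)),\quad((-1,1),(2,2)).$$
The four products (10) have seven common zeros. These are $(1,1)$, $(1,-1)$, $(-1,1)$, and the four points whose coordinates are both primitive cube roots of unity. So every multiple tiling by this octagon is invariant under $6\mathbb Z^2$.

**Example 8.2** (Graphs). Any two non-empty cuts of a complete graph share an edge. In a connected graph that is not complete, the stars of two non-adjacent vertices are disjoint cuts. So the zonotope of a connected graph is two-flat exactly when the graph is not complete.

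It follows that all multiple tilings by a permutohedron are periodic. The zonotope of every other connected simple graph has multiple tilings that are not quasi-periodic.

### 8.2. The lattices $D_d$ and the proof of Theorem 4.6

Let $d\ge4$. We treat $C_d$ and $P_d$ together by writing
$$P=C_d+Z(e_k:k\in J),\qquad J=\emptyset\ \text{ or }\ J=\{3,\dots,d\}.$$
We call the vectors $u=\pm e_i\pm e_j$, $i\ne j$, *roots*.

**Step 1: the facets.** The facet $C_d^u$ for $u=e_i+e_j$ is given by $x_i+x_j=4$ and $|x_k|\le\min(x_i,x_j)$ for $k\ne i,j$. It is a bipyramid with apices $4e_i$ and $4e_j$ over the $(d-2)$-cube with vertices $2u+\sum_{k\ne i,j}\pm2e_k$. The other facets are obtained by changing signs. Thus $C_d^u$ is centrally symmetric about $2u$, and all vertices of $C_d$ have even coordinates.

Put $b_k=\frac12$ for $k\in J$ and $b_k=0$ otherwise. We claim that the centred translate of $P$ is
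$$\{x:\ |x_i|+|x_j|\le4+b_i+b_j\text{ for all }i\ne j\}.$$
The centred translate clearly lies in this set. Conversely, given $x$ in the set, put $y_i=\operatorname{sign}(x_i)\max(|x_i|-b_i,0)$. If $y_i$ and $y_j$ are both non-zero, then $|y_i|+|y_j|\le4$. The inequality for $i$ and an index in $\{1,2\}\setminus\{i\}$ gives $|y_i|\le4$. So $y\in C_d$, which proves the claim.

The facet normals of $P$ are therefore the roots. For $u=\pm e_i\pm e_j$, the facet $P^u$ is a translate of $C_d^u+Z(e_k:k\in J\setminus\{i,j\})$. It is centrally symmetric, and
$$P^u=P^{-u}+\tau_u,\qquad\tau_u=4u+\sum_{k\in J}u_ke_k.$$
By Theorem 3.1, $P$ has a multiple tiling by a rational lattice.

**Step 2: $P$ is not two-flat.** By Step 1, the edge directions of $C_d$, and hence those of $P$, include all the $e_k$ and all vectors in $\{\pm1\}^d$. If two hyperplanes covered these vectors, the product of their equations would be a non-zero quadratic form that vanishes on all of them. Vanishing at the $e_k$ kills the diagonal coefficients. Vanishing on $\{\pm1\}^d$ then kills the others, which is a contradiction.

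**Step 3: parts 1 and 2.** Assume that $J=\{3,\dots,d\}$, or that $J=\emptyset$ and $d$ is odd. Let $\eta=x_1+x_2$, and let $\chi$ be a twist that equals $(-1)^{x_1+\dots+x_d}$ on $\mathbb Z^d$. We show that $P$ is null for $(\eta,\chi)$, so that Theorem 4.3 applies.

By Lemma 7.1 and (9), it suffices to show for each root $u$ that $z(\tau_u)=1$ or that the facet $F=P^u$ is null.

We first note that
$$\sum_v\chi(v)\,\omega_v^F=0.\tag{11}$$
Indeed, $F$ is the sum of $C_d^u$ and a box of dimension at most $d-2$. Since $\chi=1$ on the vertices of $C_d$, the value $\chi(v)$ depends only on the box part of $v$. So (11) follows from Lemma 2.2.

There are three cases.

- *$\eta(u)=0$.* Then $u=\pm(e_1-e_2)$, or both indices of $u$ are at least $3$. In either case $\tau_u$ is horizontal, and $J$ contains an even number of the two indices. Hence $z(\tau_u)=1$.

- *$u=\pm(e_1+e_2)$.* All vertices of $F$ lie on one level, so $F$ is null by (11).

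- *$u=\pm e_i\pm e_j$ with $i\le2<j$.* The box is horizontal, and the vertices of $F$ lie on the two levels $\eta(2u)\pm2$. Let $S_+$ and $S_-$ be the two sums in (4). The reflection in the centre of $F$ exchanges the two levels. It multiplies $\omega_v^F$ by $(-1)^{d-1}$, by (3), and it multiplies $\chi(v)$ by $(-1)^{|J\setminus\{j\}|}$. Under either assumption on $J$, the product of these signs is $1$, so $S_+=S_-$. By (11), $S_++S_-=0$. Hence $F$ is null.

**Step 4: part 3.** Let $d$ be even. By Theorem 4.2, it suffices to show that $C_d$ is not layered. Suppose that it is null for $(\eta,\chi)$ with $\eta\ne0$.

Let $u$ be a root with $\eta(u)\ne0$. Then $z(4u)\ne1$, so (9) shows that the facet $F=C_d^u$ is null. Write its centre as $c$, its apices as $c\pm a$, and the vertices of its base cube as $c+p$. Fix such a vector $p$.

Choose a chain of faces of $F$,
$$A_{d-2}\supset A_{d-3}\supset\dots\supset A_1=[c+p,\,c+a],$$
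in which $A_m$ is the pyramid with apex $c+a$ over an $(m-1)$-dimensional face of the cube. Let $A_m'=2c-A_m$. Since $F$ is null, Lemma 7.1 gives $\overline G_{A_{d-2}}=\overline G_{A'_{d-2}}$.

For $m\ge2$, no other facet of $A_m$ is parallel to $A_{m-1}$. Let $n$ be the outer unit normal of $A_{m-1}$ in $A_m$. Lemma 7.1 gives
$$\operatorname{res}_nG_{A_m}=-G_{A_{m-1}},\qquad\operatorname{res}_nG_{A'_m}=G_{A'_{m-1}}.$$
We apply this $d-3$ times. As $d-3$ is odd, we obtain $\overline G_{A_1}+\overline G_{A_1'}=0$.

With $w$ the unit vector in the direction of $a-p$, we have
$$G_{A_1}=\frac{[c+p]-[c+a]}{\langle\xi,w\rangle},\qquad G_{A_1'}=\frac{[c-a]-[c-p]}{\langle\xi,w\rangle}.$$
It follows that
$$z(p)-z(-p)=z(a)-z(-a).$$
The same identity holds with $-p$ in place of $p$, so both sides vanish. This forces $\eta(a)=\eta(p)=0$ for all $p$. Thus $F$ is horizontal, and $\eta$ is parallel to $u$.

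We have shown that every root is orthogonal or parallel to $\eta$. The roots span $V$, so some root is parallel to $\eta$. But for every root there is another one that is neither orthogonal nor parallel to it. This contradiction completes the proof of Theorem 4.6. ∎
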